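\documentclass[preprint,showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{What slow dynamics determine about fast synchronization in drive-response systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of coupled lasers have suggested that the competition between achronal and isochronous synchronization can be judged from slow dynamics. We replace this qualitative observation by a quantitative law. The drive equals a linear combination of the response at the two lags, up to an explicit remainder. For Lang-Kobayashi lasers, the ratio of the two full-bandwidth optical synchronization errors is therefore given by the two mean powers, with an error bound that is also determined by slow records. This yields the transition coupling in closed form. For resonant injection the law extends to intensity correlations at any detection bandwidth. The slow indicators proposed earlier, the tilt of the correlation hump and the order of slow events, can fail. For every positive linewidth enhancement factor we construct an attractor of two identical lasers on which the fast dynamics are isochronous and the slow dynamics are achronal, both to any prescribed accuracy.
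\end{abstract}

\pacs{05.45.Xt, 42.55.Px, 42.65.Sf}
\maketitle

\section{Introduction}

Coupled chaotic oscillators can synchronize completely \cite{Pecora}, in phase \cite{Rosenblum}, or through a functional relation \cite{Rulkov}. A further distinction arises when the drive contains delayed feedback. The response may copy the signal that it receives, which is isochronous synchronization. It may also reproduce what the drive will emit one delay later, which is achronal or anticipating synchronization \cite{Ahlers,Voss,Masoller}. In semiconductor lasers both types occur, and the transition between them has been studied by simulation \cite{Koryukin,Locquet,MurakamiOhtsubo,WuNi}. The isochronous type has also been explained by small-signal theory \cite{Murakami}.

These lasers pulsate faster than many detectors can follow. Wu, Zhu and Li \cite{Wu} compared simulated outputs before and after low-pass filtering. The two correlation peaks of the fast signals merged into one hump. Its tilt and the order of the power dropouts pointed to the same winner as the peak heights, which suggested that slow detection can stand in for fast detection. Later experiments showed that measured correlations depend strongly on bandwidth \cite{Cascade,Spatio}, and that electrically coupled lasers can be correlated with opposite signs on the two time scales \cite{Electrical}. To our knowledge, no formula has related slow measurements to the fast competition, and the validity of the slow indicators has not been settled.

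Here both questions are treated analytically. Section II derives an identity that links the two lags, and locates the transition for an arbitrary vector field with strong diffusive coupling. Section III shows that, in lasers, the mean powers give the ratio of the fast synchronization errors as well as the winner. Section IV shows that the indicators of Ref.~\cite{Wu} can select the wrong type on an attractor where the power criterion is accurate.

\section{Synchronization States}

Let $\tau$ be the feedback delay and $\tau_c$ the coupling delay. The isochronous and achronal lags of the response are
\begin{equation}
\theta_I=\tau_c,\qquad \theta_A=\tau_c-\tau .
\end{equation}
We write $x^\pm(t)=x(t\pm\tau)$. A \emph{stationary state} is an invariant probability measure on a uniformly bounded set of solutions defined for all times. It may be periodic, quasiperiodic or chaotic. Its average is $\langle\cdot\rangle$, and $\|x\|^2=\langle|x|^2\rangle$.

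A \emph{detector} convolves a signal with a nonnegative kernel $K$ of unit mass, full bandwidth being the delta kernel. It turns the master and slave intensities $I_m,I_s$ into records $S_m,S_s$. Let $C(\theta)$ be the correlation coefficient of $S_m(t)$ and $S_s(t+\theta)$. We put $P_I=C(\theta_I)$ and $P_A=C(\theta_A)$, the values at the lags where Ref.~\cite{Wu} finds its peaks. The synchronization error of two signals is
\begin{equation}
e(x,y)=\left(1-\frac{|\langle x^*y\rangle|^2}{\|x\|^2\|y\|^2}\right)^{1/2}
=\min_{c}\frac{\|x-cy\|}{\|x\|}.
\end{equation}
For records with their means removed, the errors at the two lags are $e_{I,A}=(1-P_{I,A}^2)^{1/2}$.

\medskip\noindent\textbf{Lemma.} \emph{Suppose that in a stationary state}
\begin{equation}
\dot x=\lambda_mx+\hat\gamma x^-+f_m,\qquad
\dot y=\lambda_sy+\hat\gamma x^-+f_s, \label{pair}
\end{equation}
\emph{where $\lambda_m,\lambda_s$ and $\hat\gamma\ne0$ are complex constants, ${\rm Re}\,\lambda_s<0$, and $f_m,f_s$ are any bounded signals. Put $\kappa=(\lambda_s-\lambda_m)/\hat\gamma$. Then}
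\begin{equation}
x=y-\kappa y^+-r,\qquad
\|r\|\le\frac{\|f_s-\kappa f_s^+-f_m\|}{|{\rm Re}\,\lambda_s|}, \label{mix}
\end{equation}
\emph{and the same bound holds in the supremum norm. For nonzero stationary signals, the relation $x=y-\kappa y^+-r$ implies}
\begin{equation}
\big|e(x,y)-|\kappa|\,e(x,y^+)\big|\le(1+|\kappa|)\|r\|/\|x\| . \label{sines}
\end{equation}

\noindent\emph{Proof.} Differentiate $r=y-\kappa y^+-x$. The two terms in $x^-$ cancel, and the input of $y^+$ is $\hat\gamma x$. Hence
\[
\dot r=\lambda_sr+f_s-\kappa f_s^+-f_m .
\]
The bounded solution is the convolution of the forcing with $e^{\lambda_st}$, $t>0$, which gives (\ref{mix}).

Stationarity gives $\|y\|=\|y^+\|$. So the distance $d$ from $y^+$ to the line through $y$ equals the distance from $y$ to the line through $y^+$. Therefore $\|x\|e(x,y)$ is within $\|r\|$ of $|\kappa|d$, and $\|x\|e(x,y^+)$ is within $\|r\|$ of $d$. Eliminating $d$ gives (\ref{sines}). $\square$
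\medskip

Below, $y$ is the response at the achronal lag and $y^+$ the response at the isochronous lag. Relation (\ref{mix}) is linear, so it passes through every detector with the same $\kappa$. This is why fast and slow dynamics can agree.

As a first case, consider in any dimension
\begin{equation}
\dot x=G(x)+\gamma(x^--x),\qquad \dot Y=G(Y)+\eta[x(t-\tau_c)-Y]. \label{diff}
\end{equation}
Put $z(t)=Y(t+\theta_A)$, $d_A=\|z-x\|$ and $d_I=\|z^+-x\|$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $G$ have Lipschitz constant $L<\eta$, let $\gamma>0$, and put $k=|\eta/\gamma-1|$. For every delay, stationary state and detector,}
\begin{equation}
\big|\,\|K*(z-x)\|-k\,\|K*(z^+-x)\|\,\big|\le\frac L\eta\,(d_A+kd_I). \label{general}
\end{equation}
\emph{In particular, if $d_I>0$, then $d_A<d_I$ for $\gamma\le\eta<2\gamma-L$, and $d_A>d_I$ for $\eta>2\gamma+L$.}

\noindent\emph{Proof.} Let $w=\gamma/\eta$. Apply (\ref{mix}), whose proof holds for vectors, with $y=wz$, $\hat\gamma=\gamma$, $\lambda_m=-\gamma$ and $\lambda_s=-\eta$. Then $r=w(z-x)+(1-w)(z^+-x)$, and the forcing is $w[G(z)-G(x)]+(1-w)[G(z^+)-G(x)]$. Thus $\|K*r\|\le\|r\|\le w(L/\eta)(d_A+kd_I)$, which gives (\ref{general}). At full bandwidth this reads
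\[
k\,\frac{\eta-L}{\eta+L}\le\frac{d_A}{d_I}\le k\,\frac{\eta+L}{\eta-L}.
\]
Comparing the two bounds with 1 gives the last statement. $\square$
\medskip

For $\gamma\gg L$ the transition is at $\eta\simeq2\gamma$. Every detector that retains a fraction much larger than $L/\eta$ of the errors sees it there. Chaos is not excluded by small $L$. If $\Phi_t$ is the flow of any Lipschitz field $G_0$, then $x=\Phi_{\epsilon t}(x_0)$ solves (\ref{diff}) with $G(x)=\epsilon G_0(x)+\gamma[x-\Phi_{-\epsilon\tau}(x)]$, and $L=O(\epsilon)$.

The rest of the paper concerns two lasers described by the Lang-Kobayashi equations \cite{LK}, in their standard dimensionless form:
\begin{align}
\dot E_m&=aN_mE_m+\hat\gamma E_m(t-\tau),\nonumber\\
\dot E_s&=(aN_s+i\Delta)E_s+\eta E_m(t-\tau_c),\label{LKeq}\\
T\dot N_j&=P-N_j-(1+2N_j)I_j,\qquad j=m,s.\nonumber
\end{align}
Here $I_j=|E_j|^2$, $a=1+i\alpha$ and $\hat\gamma=\gamma e^{-i\varphi}$, with $\gamma,\eta>0$. The excess pump is $P>-1/2$, the detuning is $\Delta$, and $T$ is the ratio of carrier to photon lifetime. In a stationary state $1+2N_j$ is positive and bounded away from zero.

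\section{Comparison between Fast and Slow Dynamics}

Let $h(N)=(P-N)/(1+2N)$, a function that is its own inverse. The carrier equation reads
\begin{equation}
I_j=h(N_j)-T\dot N_j/(1+2N_j). \label{carrier}
\end{equation}
From the mean powers $\bar I_j=\langle I_j\rangle$ we form
\begin{equation}
n_j=h(\bar I_j),\qquad k=\frac{|a(n_s-n_m)+i\Delta|}{\gamma},\qquad
M=\frac\eta\gamma\sqrt{\bar I_m/\bar I_s}. \label{kdef}
\end{equation}
For undetuned lasers,
\begin{equation}
k=\frac{\sqrt{1+\alpha^2}\,(1+2P)\,|\bar I_s-\bar I_m|}{\gamma\,(1+2\bar I_s)(1+2\bar I_m)}. \label{kpower}
\end{equation}
The carrier fluctuations are measured by
\begin{equation}
\sigma_j^2=\langle(N_j-n_j)^2I_j\rangle/\bar I_j=\langle(N_j-n_j)^2h(N_j)\rangle/\bar I_j .
\end{equation}
The second form follows from (\ref{carrier}), since a total derivative has zero mean.

A slow record determines $\sigma_j$. Take a detector with response time $T_d$, so that $T_d\dot S=I-S$. Then $U=\ln(1+2N)+2T_dS/T$ obeys
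\[
T\dot U=(1+2P)e^{2T_dS/T-U}-1-2S .
\]
The right side decreases strictly with $U$, so the bounded solution is unique and attracting. Thus $N$ is recovered without differentiating $S$, even when $T_d$ is as long as the carrier lifetime.

Let $e^{\rm opt}_{I,A}=e\big(E_m(t),E_s(t+\theta_{I,A})\big)$ be the errors of the unfiltered optical fields. They include all fast fluctuations of amplitude and phase.

\medskip\noindent\textbf{Theorem 2.} \emph{In every stationary state of (\ref{LKeq}) with $\bar I_m>0$ and $\bar I_s>P$,}
\begin{equation}
\big|e_A^{\rm opt}-k\,e_I^{\rm opt}\big|\le
\mathcal E\equiv\frac{|a|(1+k)}{|n_s|}\left[\sigma_m+\frac{1+k}{M}\,\sigma_s\right]. \label{law}
\end{equation}
\emph{Put $\Lambda^2=\langle(1+2N_s)[I_s-h(N_s)]^2\rangle/(2T\bar I_s)$. If $\sigma_s<\Lambda$, then also}
\begin{equation}
\left|\frac{e_A^{\rm opt}}{e_I^{\rm opt}}-k\right|\le
\frac{\gamma M\sigma_s\,\mathcal E}{\Lambda^2-\sigma_s^2}. \label{rel}
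\end{equation}

\noindent\emph{Proof.} The signals $x=E_m/\hat\gamma$ and $y(t)=E_s(t+\theta_A)/\eta$ satisfy (\ref{pair}) with $\lambda_m=an_m$, $\lambda_s=an_s+i\Delta$ and
\[
f_m=a(N_m-n_m)x,\qquad f_s=a[N_s(t+\theta_A)-n_s]y .
\]
The condition $\bar I_s>P$ means $n_s<0$. We have $|\kappa|=k$, $\|x\|=M\|y\|$, $\|f_m\|=|a|\sigma_m\|x\|$ and $\|f_s\|=|a|\sigma_s\|y\|$. The Lemma gives (\ref{law}).

For (\ref{rel}) we bound $e_I^{\rm opt}$ from below. Project the injected field on the slave field, writing $\eta E_m(t-\tau_c)=cE_s+Z$ with $\|Z\|=\gamma M\bar I_s^{1/2}e_I^{\rm opt}$. Then
\[
\dot I_s=2(N_s+{\rm Re}\,c)I_s+2\,{\rm Re}(E_s^*Z).
\]
Multiply by $\tilde N=N_s-\langle N_sI_s\rangle/\bar I_s$ and average. By (\ref{carrier}), the left side is $-\langle\dot N_sI_s\rangle=2\Lambda^2\bar I_s$. On the right, $\langle\tilde NI_s\rangle=0$ and $\langle\tilde N^2I_s\rangle\le\sigma_s^2\bar I_s$. The Cauchy-Schwarz inequality gives
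\[
\Lambda^2\le\sigma_s^2+\gamma M\sigma_se_I^{\rm opt}.
\]
Dividing (\ref{law}) by the resulting lower bound gives (\ref{rel}). $\square$
\medskip

Within these bounds, achronal synchronization wins for $k<1$ and isochronous synchronization wins for $k>1$. Nothing has been assumed about the delay, the spectrum or the stability of the state.

The bounds are small when the light fluctuates faster than the carriers can follow. As an order-of-magnitude guide, pulsation at frequency $\Omega$ gives $\sigma_s/\Lambda\approx\omega_R/\Omega$, where $\omega_R$ is the relaxation frequency. For bounded pulsations of fixed period and contrast, the carrier equation gives $\sigma_j=O(1/T)$ while $\Lambda^2$ is of order $1/T$. The relative error (\ref{rel}) is then $O(1/T)$.

The coupling at which $k=1$ can be found explicitly when the master works near its maximum gain mode. Fix $\alpha$, $\gamma$ and $P>-\gamma$, and let $\Delta=0$. Consider states with bounded $\eta$ in the limit $\sup|N_m+\gamma|\to0$, $\sigma_s\to0$ and $n_s\to-\gamma-D$, where $0<D<1/2-\gamma$. The identity $\langle\dot I_m\rangle=0$ gives
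\[
\gamma\|E_m-e^{-i\varphi}E_m^-\|^2=2\langle(N_m+\gamma)I_m\rangle\to0 .
\]
Hence $\|\dot E_m+i\alpha\gamma E_m\|\to0$. The slave equation then gives $E_s-\eta E_m(t-\tau_c)/(\gamma+aD)\to0$ in norm. It follows that $\eta^2\to|\gamma+aD|^2h(-\gamma-D)/h(-\gamma)$ and $k\to|a|D/\gamma$. The balance $k=1$ is reached at
\begin{equation}
\eta_*^2=2\gamma^2\left(1+\frac1{|a|}\right)\frac{h(-\gamma-\gamma/|a|)}{h(-\gamma)} . \label{threshold}
\end{equation}
For $\gamma\ll\min(P,1)$, the ratio $\eta_*/\gamma$ decreases from 2 to $\sqrt2$ as $\alpha$ grows.

We now turn to the intensity correlations used in Ref.~\cite{Wu}. The same law holds for them when the slave is tuned to resonance with the master's maximum gain mode.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $q>\gamma$, $\Delta=\alpha(q-\gamma)$, $k_0=q/\gamma-1$ and $0<\vartheta\le1/2$. Suppose that $|N_m+\gamma|$ and $|N_s+q|$ never exceed $\vartheta^2\gamma/|a|$ in a stationary state. For any detector with nonconstant records, let $R$ be the normalized autocorrelation of $S_s$, and put}
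\[
\delta_K=138\,\vartheta^2\,\sup I_m\,/\,\|S_m-\bar I_m\| .
\]
\emph{Then there is a constant $\varrho>0$ such that, for all $\theta$,}
\begin{gather}
|e_A-k_0e_I|\le\delta_K, \label{intlaw}\\
\big|C(\theta)-\varrho\,[R(\theta-\theta_A)+k_0R(\theta-\theta_I)]\big|\le\delta_K . \label{two}
\end{gather}

\noindent\emph{Proof.} Put $X=e^{i\alpha\gamma t}E_m$, $F=e^{i\alpha\gamma t-i\varphi}E_m^-$ and $Y=(q/\eta)e^{i\alpha\gamma t-i\varphi}E_s(t+\theta_A)$. With $N_s$ taken at time $t+\theta_A$,
\begin{equation}
\dot X=\gamma(F-X)+a(N_m+\gamma)X,\qquad \dot Y=q(F-Y)+a(N_s+q)Y . \label{XY}
\end{equation}
Let $A=\sup|X|$ and $w=\gamma/q$, and let $\chi$ denote convolution with $\gamma e^{-\gamma t}$, $t>0$. Then $X=\chi F+\chi B$ with $|B|\le\vartheta^2A$, and $F$ equals $X^-$ up to a constant phase.

Iterate this relation $n$ times. The kernel of $\chi^l$ is unimodal, and by Stirling's inequality its total variation is at most $2\gamma/\sqrt l$. Choosing an integer $n$ between $1/(2\vartheta^2)$ and $1/\vartheta^2$, we obtain
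\[
|\dot X|\le2\gamma A\,(n^{-1/2}+2\vartheta^2n^{1/2})\le7\gamma\vartheta A .
\]
Equations (\ref{XY}) now give $|X-F|\le8\vartheta A$ and $|Y|\le2A$. The equation for $Y-F$ gives $|Y-F|\le8w\vartheta A$.

The signals $x=|X|^2$ and $y=w|Y|^2$ satisfy (\ref{pair}) with $\hat\gamma$ replaced by $\gamma$, $\lambda_m=-\gamma$, $\lambda_s=-q$ and
\[
f_m=2(N_m+\gamma)|X|^2-\gamma|X-F|^2,\qquad
f_s/w=2(N_s+q)|Y|^2-q|Y-F|^2 .
\]
These expressions are bounded by $66\gamma\vartheta^2A^2$ and $72\gamma\vartheta^2A^2$. Since $\kappa=-k_0$ and $1+k_0=1/w$, the Lemma gives
\begin{equation}
x=y+k_0y^+-r,\qquad |r|\le138\,w\vartheta^2A^2 . \label{intmix}
\end{equation}
Apply the detector and remove the means. Then (\ref{sines}) gives (\ref{intlaw}), and taking the covariance with $S_s(t+\theta)$ gives (\ref{two}). $\square$
\medskip

Averaging (\ref{intmix}) shows that $k_0=M-1+O(\vartheta^2)$, so the mean powers again supply the weight. The errors themselves are $O(\vartheta)$, and the theorem is informative for each detector that leaves them larger than $\delta_K$.

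Equation (\ref{two}) reproduces the three shapes reported in Ref.~\cite{Wu}. A narrow $R$ gives separate peaks at the two lags. A broad $R$ blends them into a hump that leans toward the larger weight. At $k_0=1$ the hump is symmetric, and it becomes a plateau if $R$ is linear on $[0,\tau]$. In every case,
\begin{equation}
P_I-P_A=\varrho\,(k_0-1)[1-R(\tau)]
\end{equation}
to within $2\delta_K$.

\section{False Achronal Synchronization on Slow Dynamics}

Outside the range of Theorem 3, the lag of the slow records can be unrelated to the fast competition.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $\alpha>0$, and let $\beta\in(0,\pi)$ solve $1-\beta\cot\beta=\alpha\beta$. Take $\Delta=0$ and any $\tau_c$. Given $\Theta>0$ and $\delta>0$, there is a nonempty open set of parameters $(P,T,\gamma,\varphi,\tau,\eta)$ for which (\ref{LKeq}) has an attracting invariant torus with the following properties.}

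\emph{(i) At full bandwidth, $P_I>1-\delta$ and $|P_A-\cos2\beta|<\delta$.}

\emph{(ii) For a low-pass detector that removes the fast pulsation, there are constants $s_0$ and $s_1>0$ with}
\begin{equation}
\sup_t\big|s_0+s_1S_s(t+\tau_c-\Theta\tau)-S_m(t)\big|<\delta\,\|S_m^+-S_m\| . \label{false}
\end{equation}

\emph{(iii) The error $\mathcal E$ in (\ref{law}) is less than $\delta\,e_I^{\rm opt}$.}
\medskip

For $\Theta=1$ and small $\delta$, the slow records have $e_A/e_I=O(\delta)$, and their hump is centered at the achronal lag. If $\tau_c<\tau$, the slave record falls through its mean level before the master record in every cycle. Both slow indicators therefore report achronal synchronization. The fast signals, however, are almost perfectly isochronous, with $P_I-P_A\simeq2\sin^2\beta$. Other values of $\Theta$ move the slow lag anywhere below $\tau_c$ and leave the fast values unchanged.

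The construction starts from the beating of two external cavity modes \cite{Tager,Erneux}, which can be described by mode equations at large $T$ \cite{Sieber}. Tori bifurcating from such beating are known from numerical studies \cite{Erneux,Pieroux}. Our choice of $\beta$ allows their stability to be proved by hand.

\medskip\noindent\emph{Proof. Step 1: two critical modes.} Measure time in units of $\tau$, and multiply $N_j,P,\gamma,\eta$ by $\tau$. Put $\epsilon^2=\tau/T$ and $b=2/\tau$, multiply the fields by $\epsilon\sqrt\tau$, and advance the slave variables by the coupling delay. Then
\begin{gather}
\dot E_m=aN_mE_m+\hat\gamma E_m(t-1),\qquad \dot E_s=aN_sE_s+\eta E_m,\nonumber\\
\dot N_j=\epsilon^2(P-N_j)-(1+bN_j)|E_j|^2 . \label{scaled}
\end{gather}
We compute at $b=0$ and restore $b$ at the end.

The number $\beta$ exists because $(1-\beta\cot\beta)/\beta$ runs from 0 to $\infty$. Define
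\[
N_0=\beta\cot\beta,\quad W_{1,2}=-N_0\pm i\beta,\quad \omega_{1,2}=\alpha N_0\pm\beta,\quad
\hat\gamma=-\frac{\beta}{\sin\beta}\,e^{i\alpha N_0+\epsilon^2\varsigma},
\]
where $\varsigma$ is a complex constant. At $\epsilon=0$, both $i\omega_1$ and $i\omega_2$ solve $\lambda=aN_0+\hat\gamma e^{-\lambda}$. With $W=\lambda-aN_0$, this equation says that $We^W$ equals a real number below $-1/e$. Such an equation has one conjugate pair of simple roots with $|{\rm Im}\,W|<\pi$, and all other roots lie strictly to their left \cite{Lambert}.

Take $D>\max(N_0,0)$. At $\epsilon=0$, the equilibrium $E_m=E_s=0$, $N_m=N_0$, $N_s=N_0-D$ has the two modes and the two carrier densities as its only critical directions. All others are stable. For small $\epsilon$ there is therefore a locally attracting center manifold, on which the flow can be put in normal form to any finite order \cite{HVL,Faria}.

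\emph{Step 2: the normal form.} Because of the optical phase symmetry and $\omega_1\ne\omega_2$, the normal form is invariant under separate rotations of the two mode amplitudes. We choose as coordinates the parts $z_1,z_2$ of $E_m$ that rotate with each mode, and the nonrotating parts $\nu$ of $N_m-N_0$ and $\nu_s$ of $N_s-N_0+D$. Write $O_l$ for terms of degree at least $l$ in these variables and $\epsilon$. Put $Q=P-N_0$. The carrier equation gives
\begin{gather*}
N_m=N_0+\nu+\frac{i}{2\beta}(z_1z_2^*-z_1^*z_2)+O_3,\\
\dot\nu=\epsilon^2(Q-\nu)-|z_1|^2-|z_2|^2+O_4 .
\end{gather*}
Let $\dot z_j=(i\omega_j+\rho_j)z_j$. Then $z_j(t-1)=z_j\exp(-i\omega_j-\rho_j+\dot\rho_j/2+O_3)$. Substitution in the field equation gives
\[
(1+W_j)\rho_j=a\Big(\nu\pm\frac{i}{2\beta}|z_{3-j}|^2\Big)
+W_j\Big(\epsilon^2\varsigma+\frac{\rho_j^2+\dot\rho_j}{2}\Big)+O_3 ,
\]
with the upper sign for $j=1$. Put $\zeta_j=a/(1+W_j)$ and $\xi_j=W_j/[2(1+W_j)]$. Solving for $\rho_j$,
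\begin{equation}
\rho_j=\zeta_j\Big(\nu\pm\frac{i}{2\beta}|z_{3-j}|^2\Big)
+\xi_j(2\epsilon^2\varsigma+\zeta_j^2\nu^2+\zeta_j\dot\nu)+O_3 .
\end{equation}

Our choice of $\beta$ makes $1+W_{1,2}=\beta(\alpha\pm i)$. Thus $\zeta_2=i/\beta$ is purely imaginary, and $g={\rm Re}\,\zeta_1=2\alpha/(\beta|a|^2)$ is positive. The inequality $|W_1|=\beta/\sin\beta>1$ is equivalent to $g<1$. Since $\xi_2=\xi_1^*$ is neither real nor imaginary, $\varsigma$ can be chosen so that ${\rm Re}(\xi_1\varsigma)=0$ while $\mu=2\,{\rm Re}(\xi_2\varsigma)$ takes any prescribed value.

Set $\nu=\epsilon v$ and $|z_j|^2=\epsilon^2J_j$, and let a prime denote $d/d(\epsilon t)$. Up to $O(\epsilon^2)$,
\begin{align}
v'&=Q-J_1-J_2-\epsilon v,\nonumber\\
(\ln J_1)'&=2gv+2\epsilon(B_1v^2+c_1v'+d_1J_2),\label{slow}\\
(\ln J_2)'&=2\epsilon(\mu+B_2v^2+c_2v'+d_2J_1).\nonumber
\end{align}
Here $B_j={\rm Re}(\xi_j\zeta_j^2)$, $c_j={\rm Re}(\xi_j\zeta_j)$ and $d_{1,2}=\mp{\rm Im}\,\zeta_{1,2}/(2\beta)$. The values needed are
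\[
B_2=-\frac{1-g/2}{2\beta^2},\quad c_2=\frac1{2\beta^2|a|^2},\quad
d_2=\frac1{2\beta^2},\quad c_1=c_2+\frac{g(1-g)}2 .
\]
In particular,
\begin{equation}
B_2<0,\qquad c_1>0,\qquad d_2>c_2>0. \label{signs}
\end{equation}

\emph{Step 3: a stable slow cycle.} At $\epsilon=0$, the quantity $p=Q-J_2$ is constant. For $p>0$, the pair $(v,J_1)$ moves on the closed curves
\[
H=\frac{v^2}2+\frac{J_1-p-p\ell}{2g}={\rm const},\qquad \ell=\ln(J_1/p).
\]
In this step brackets denote the average over such a curve. Let $V=\langle v^2\rangle=H+O(H^2)$. Integration by parts gives
\[
\langle J_1\rangle=p,\quad \langle v^2J_1\rangle=pV,\quad
\langle v'^2\rangle=2gpV,\quad \langle\ell v'\rangle=-2gV .
\]
The first two identities say that ${\rm Cov}(v^2,e^\ell)=0$. Expand the exponential. To leading order, $v$ and $\ell$ are sinusoids in quadrature, with squared amplitudes $2V$ and $4gV/p$. Hence
\[
{\rm Cov}(v^2,\ell)=-\tfrac12{\rm Cov}(v^2,\ell^2)+O(V^3)=\frac{gV^2}{2p}+O(V^3).
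\]
Equations (\ref{slow}) give, up to $O(\epsilon^2)$,
\[
H'=-\epsilon v^2+\frac\epsilon g(J_1-p)(B_1v^2+c_1v'+d_1J_2)+\frac{\ell J_2'}{2g}.
\]
The averaged equations are therefore
\begin{equation}
H'=\epsilon\big(-V\Gamma+J_2\Pi\langle\ell\rangle/g\big),\qquad p'=-2\epsilon J_2\Pi, \label{avg}
\end{equation}
where
\begin{align*}
\Pi&=\mu+B_2V+d_2p,\\
\Gamma&=1+2c_1p-2(d_2-c_2)J_2-\frac{B_2J_2}{2p}V+O(V^2).
\end{align*}

Choose $p=1/(g\Theta)$ and a small $V>0$. By (\ref{signs}), the equation $\Gamma=0$ has a solution $J_2=\bar J_2$ with a positive limit as $V\to0$. This fixes $Q=p+\bar J_2$, and $\Pi=0$ fixes $\mu$. At this equilibrium of (\ref{avg}), the Jacobian has trace $\epsilon[-2\bar J_2d_2+O(V)]$ and determinant
\[
2\epsilon^2\bar J_2V|B_2|\left[\frac{\bar J_2d_2}{2p}+2(c_1+d_2-c_2)+O(V)\right].
\]
The trace is negative and the determinant is positive. By the averaging theorem \cite{Hale}, the truncated normal form has an attracting cycle within $O(\epsilon)$ of the chosen curve.

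\emph{Step 4: the slave.} Put $q_j=W_j+aD$, $t_j=\eta^2/|q_j|^2$ and $\nu_s=\epsilon v_s$. By (\ref{scaled}), the part of $E_s$ that rotates with $z_j$ is
\begin{equation}
\frac{\eta z_j}{q_j}\left[1+\frac{a\nu_s-\zeta_j\nu}{q_j}+O_2\right]. \label{slavefield}
\end{equation}
In units of $\epsilon^2$, the nonrotating part of its intensity is thus
\begin{equation}
\Sigma=\sum_jt_jJ_j\left[1+2\epsilon\,{\rm Re}\frac{av_s-\zeta_jv}{q_j}\right]+O(\epsilon^2), \label{Sigma}
\end{equation}
and $v_s'=Q+D-\epsilon v_s-\Sigma$. Choose $\eta$ so that $t_1p+t_2\bar J_2=Q+D$, and write $v_s=t_1v+u$. Then
\[
u'=(t_1-t_2)(J_2-\bar J_2)-\epsilon u
-2\epsilon\sum_jt_jJ_j\,{\rm Re}\frac{au+(at_1-\zeta_j)v}{q_j}+O(\epsilon^2).
\]
On the master's cycle, $J_2-\bar J_2=O(\epsilon)$. For large $D$ we have ${\rm Re}(a/q_j)>0$. The period map of this scalar equation is then a contraction of a large interval that does not depend on $\epsilon$. So there is an attracting periodic solution $u$, which is bounded and is constant up to $O(\epsilon)$.

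Adding the phases of $z_1$ and $z_2$ turns the joint cycle into an invariant torus of the truncated normal form. In the time $t$ it attracts at a rate of order $\epsilon^2$, with constants bounded by powers of $1/\epsilon$. The discarded terms are of arbitrarily high order in $\epsilon$. The torus therefore persists as a normally attracting invariant manifold of (\ref{scaled}), displaced by a high power of $\epsilon$ \cite{Hale,Fenichel}.

\emph{Step 5: the records.} Take an even, rapidly decaying kernel whose Fourier transform vanishes for $|\omega|\ge\beta$. It removes the beating, whose frequency is $2\beta+O(\epsilon)$. In units of $\epsilon^2$ it leaves $S_m=J_1+J_2$ and $S_s=\Sigma$, up to $O(\epsilon^2)$.

For large $D$ we have $t_2/t_1=1+O(1/D)$ and $(at_1-\zeta_j)/q_j=1/Q+O(1/D)$. Both $J_2$ and $u$ are constant up to $O(\epsilon)$. Hence (\ref{Sigma}) gives, for suitable $s_0$ and $s_1>0$,
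\[
s_0+s_1S_s=S_m+2\epsilon vS_m/Q+O(\epsilon/D)+O(\epsilon^2),
\]
where the last term may depend on $D$. From (\ref{slow}) and $g\Theta=1/p$,
\[
S_m(t+\Theta)=S_m+2\epsilon vJ_1/p+O(\epsilon^2).
\]
Now $v$, $S_m-Q$ and $J_1-p$ are all $O(\sqrt V)$. The two right sides therefore differ by $\epsilon\,O(V+1/D)+O(\epsilon^2)$, whereas $\|S_m^+-S_m\|=2\epsilon gp\sqrt V\,[1+O(\sqrt V)]+O(\epsilon^2)$. This proves (ii) when $V$, $1/D$ and $\epsilon$ are chosen small in that order.

By (\ref{slavefield}), the unfiltered slave field is a constant multiple of $E_m$, up to a relative error $O(1/D)+O(\epsilon)$. So $P_I\to1$, and $P_A$ tends to the autocorrelation of $I_m$ at one delay. In units of $\epsilon^2$,
\[
I_m=J_1+J_2+2\sqrt{J_1J_2}\cos\psi+O(\epsilon),\qquad \dot\psi=2\beta+O(\epsilon).
\]
That autocorrelation is $\cos2\beta+O(V)+O(\epsilon)$, which proves (i).

At fixed $D$, both carrier densities vary by $O(\epsilon)$. The number $n_j$ lies in the range of $N_j$, because $\bar I_j=\langle h(N_j)\rangle$. Hence $\mathcal E=O(\epsilon)$. Since $q_1\ne q_2$, the error $e_I^{\rm opt}$ has a positive limit as $\epsilon\to0$, which proves (iii).

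Finally we restore $b$. At leading order it multiplies the intensities by constants, which are absorbed in $J_j$ and $t_j$. It changes the remaining coefficients by $O(b)$. All the conditions used above are strict, so they survive if a small $b>0$ is chosen after $D$ and before $\epsilon$. This fixes $\tau=2/b$ and $T=\tau/\epsilon^2$. Normal attraction and the inequalities (i)--(iii) persist on an open set of parameters. $\square$

\section{Discussion}

The false anticipation has a simple origin. The slave's carriers cannot follow the fast beating, so the beating is copied as it arrives. They do respond to the slow envelope, and the gain is highest while the envelope is rising. This advances the envelope, as in fast light in saturable amplifiers \cite{Boyd}. Anticipating lags caused by injection locking were seen in simulations of mismatched lasers \cite{Kusumoto}, and mismatch is known to shift synchronized waveforms in time \cite{Corron}. Theorem 4 shows that in identical lasers the shift can affect the slow dynamics alone and can have any size.

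Our results have definite limits. The model (\ref{LKeq}) omits noise and gain compression. Theorem 2 concerns optical fields, and we have extended it to intensities only for resonant injection. Its inequalities hold for chaotic states, but we do not claim that $\mathcal E$ is small when deep dropouts sweep the carriers over a range comparable with $\gamma/|a|$. In particular, Eq.~(\ref{threshold}) is not a prediction for the parameters simulated in Ref.~\cite{Wu}, where the transition lies much closer to $\eta=\gamma$. The attractor of Theorem 4 has a shallow, regular slow modulation. It shows that the agreement found in those simulations is not a general property of the model, and it does not contradict them.

\section{Conclusion}

The competition between achronal and isochronous synchronization is governed by the weight with which the two shifted responses combine into the drive. For strong diffusive coupling the two types balance at $\eta\simeq2\gamma$, whatever the vector field. For lasers the weight follows from the mean powers, and it gives the ratio of the fast optical errors within a bound that slow records determine. Slow detection can thus give quantitative information about fast synchronization. The lag of the slow records is not a reliable guide, since it can be achronal on an attractor whose fast dynamics are isochronous.

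\begin{thebibliography}{99}
\bibitem{Pecora} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. \textbf{64}, 821 (1990).
\bibitem{Rosenblum} M. G. Rosenblum, A. S. Pikovsky, and J. Kurths, Phys. Rev. Lett. \textbf{76}, 1804 (1996).
\bibitem{Rulkov} N. F. Rulkov, M. M. Sushchik, L. S. Tsimring, and H. D. I. Abarbanel, Phys. Rev. E \textbf{51}, 980 (1995).
\bibitem{Ahlers} V. Ahlers, U. Parlitz, and W. Lauterborn, Phys. Rev. E \textbf{58}, 7208 (1998).
\bibitem{Voss} H. U. Voss, Phys. Rev. E \textbf{61}, 5115 (2000).
\bibitem{Masoller} C. Masoller, Phys. Rev. Lett. \textbf{86}, 2782 (2001).
\bibitem{Koryukin} I. V. Koryukin and P. Mandel, Phys. Rev. E \textbf{65}, 026201 (2002).
\bibitem{Locquet} A. Locquet, C. Masoller, and C. R. Mirasso, Phys. Rev. E \textbf{65}, 056205 (2002).
\bibitem{MurakamiOhtsubo} A. Murakami and J. Ohtsubo, Phys. Rev. A \textbf{65}, 033826 (2002).
\bibitem{WuNi} L. Wu, S. Zhu, and Y. Ni, arXiv:nlin/0409056.
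\bibitem{Murakami} A. Murakami, Phys. Rev. E \textbf{65}, 056617 (2002).
\bibitem{Wu} L. Wu, S. Zhu, and J. Li, \emph{Synchronization on fast and slow dynamics in drive-response systems}, arXiv:nlin/0603051.
\bibitem{Cascade} \emph{Optical chaos synchronisation in a cascaded injection experiment}, arXiv:2403.07474.
\bibitem{Spatio} \emph{Synchronization of complex spatio-temporal dynamics with lasers}, arXiv:2506.15351.
\bibitem{Electrical} \emph{Correlations in electrically coupled chaotic lasers}, arXiv:1607.06111.
\bibitem{LK} R. Lang and K. Kobayashi, IEEE J. Quantum Electron. \textbf{16}, 347 (1980).
\bibitem{Tager} A. A. Tager and K. Petermann, IEEE J. Quantum Electron. \textbf{30}, 1553 (1994).
\bibitem{Erneux} T. Erneux, F. Rogister, A. Gavrielides, and V. Kovanis, Opt. Commun. \textbf{183}, 467 (2000).
\bibitem{Sieber} J. Sieber, SIAM J. Appl. Dyn. Syst. \textbf{1}, 248 (2002); M. Wolfrum and D. Turaev, Opt. Commun. \textbf{212}, 127 (2002).
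\bibitem{Pieroux} D. Pieroux, T. Erneux, B. Haegeman, K. Engelborghs, and D. Roose, Phys. Rev. Lett. \textbf{87}, 193901 (2001).
\bibitem{Lambert} R. M. Corless \emph{et al.}, Adv. Comput. Math. \textbf{5}, 329 (1996); H. Shinozaki and T. Mori, Automatica \textbf{42}, 1791 (2006).
\bibitem{HVL} J. K. Hale and S. M. Verduyn Lunel, \emph{Introduction to Functional Differential Equations} (Springer, New York, 1993), Chap.~10.
\bibitem{Faria} T. Faria and L. T. Magalh\~aes, J. Differential Equations \textbf{122}, 181 (1995).
\bibitem{Hale} J. K. Hale, \emph{Ordinary Differential Equations}, 2nd ed. (Krieger, 1980), Chaps.~V and VII.
\bibitem{Fenichel} N. Fenichel, Indiana Univ. Math. J. \textbf{21}, 193 (1971).
\bibitem{Boyd} R. W. Boyd and D. J. Gauthier, Science \textbf{326}, 1074 (2009).
\bibitem{Kusumoto} K. Kusumoto and J. Ohtsubo, IEEE J. Quantum Electron. \textbf{39}, 1531 (2003).
\bibitem{Corron} N. J. Corron, J. N. Blakely, and S. D. Pethel, Chaos \textbf{15}, 023110 (2005).
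\end{thebibliography}

\end{document}
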